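# Gravitating charged and magnetized objects in non-local ghost-free electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple ghost-free electrodynamics to ghost-free gravity and solve the non-linear field equations exactly for charged, spinning and transversely magnetized objects moving with the speed of light. The solutions exist in any dimension $D\ge4$, require no symmetry of the transverse profile, and are smooth and geodesically complete. We show that longitudinal magnetization is incompatible with this class of metrics. For objects slower than light we find exact regular magnetized solutions in a Kaluza–Klein version of the theory.

## I. Introduction

The electromagnetic field of a charged body carries energy, and this energy curves spacetime. When the body moves with the speed of light, the resulting geometry can be found exactly. It is a charged version [1] of the gyraton metrics [2,3], which generalize the Aichelburg–Sexl wave [4] to spinning sources. For an infinitely thin source it is singular for two reasons: the matter is concentrated on a line, and the energy density of the field is not integrable near that line.

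Ghost-free theories [5] regularize such fields by inserting entire functions of $\Box$ without zeros into the action. Boos, Frolov and Pinedo Soto [6] obtained the fields of stationary and ultrarelativistic charged and magnetized objects in ghost-free electrodynamics, following a similar study of linearized gravity [7]. Their solutions are test fields in flat spacetime, and their boosted magnetic moments are aligned with the motion.

Exact results in non-local gravity mostly concern neutral sources. Regular $pp$-waves were obtained in Refs. [8,9]. Lousto [10] recently treated non-spinning shock waves for the general quadratic action in any dimension, and also reports a regularized charged shock wave. Kolář, Málek, Dengiz and Kilicarslan [11] reduced the field equations for neutral gyratons in four dimensions and found axially symmetric solutions. Gürses, Heydarzade and Şentürk [12] determined the general structure of higher-derivative Einstein–Maxwell equations for non-spinning waves. For a charge at rest there is a linearized solution [13]. There is also Tseytlin's observation [14] that a smeared plane wave reduces to a regular static Kaluza–Klein charge.

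In this paper we include the gravitational back-reaction of the fields of Ref. [6] without approximation. We obtain three results.

1. We solve the coupled equations in closed integral form for arbitrary bounded beams carrying charge, energy and spin, including infinitely thin ones. This holds for all $D\ge4$, with independent form factors for the Maxwell field, the Ricci tensor and the Riemann tensor. The solutions include transversely magnetized pencils. Even at zero charge they extend those of Ref. [11] to any dimension and any profile.
2. We show that a longitudinal magnetic field cannot be the source of a gyraton metric, unless the matter violates an energy condition.
3. We promote the stationary solutions of Ref. [6], with magnetization of any orientation, to exact regular solutions of a non-local Kaluza–Klein theory. This extends the static solution of Ref. [14] to rotating, magnetized objects.

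Section II recalls the local theory. In Sec. III we reduce the non-local equations. Ultrarelativistic objects are treated in Sec. IV and stationary ones in Sec. V. Section VI contains a discussion, and the longer algebra is given in the Appendix.

## II. Ultrarelativistic charged objects in local Einstein–Maxwell theory

### A. Gyraton metric

Let $x^i$, $i=1,\dots,n$, with $n=D-2$, be transverse coordinates. We write $\rho=|x|$ and $\triangle=\partial_i\partial_i$. The gyraton metric is

$$
ds^2=-2\,du\,dv+H(u,x)\,du^2+2W_i(u,x)\,dx^i du+dx^idx^i. \tag{1}
$$

It equals $-2\theta^u\theta^v+\theta^i\theta^i$ in the coframe

$$
\theta^u=du,\qquad \theta^v=dv-\tfrac12H\,du-W_i\,dx^i,\qquad \theta^i=dx^i .
$$

Tensor components in the metric (1) refer to this frame. The dual vectors are $e_u,e_v,e_i$, and $e_v=\partial_v$ is covariantly constant. With $\Omega_{ij}=\partial_iW_j-\partial_jW_i$, the independent non-zero connection forms are

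$$
\omega_{iu}=\left(\partial_uW_i-\tfrac12\partial_iH\right)du-\tfrac12\Omega_{ij}dx^j,\qquad
\omega_{ij}=-\tfrac12\Omega_{ij}\,du. \tag{2}
$$

They give $R=0$ and

$$
R_{uijl}=\tfrac12\partial_i\Omega_{jl},\qquad
R_{uiuj}=-\tfrac12\partial_i\partial_jH+\partial_u\partial_{(i}W_{j)}+\tfrac14\Omega_{il}\Omega_{jl}, \tag{3}
$$

$$
R_{ui}=\tfrac12\partial_j\Omega_{ij},\qquad
R_{uu}=-\tfrac12\triangle H+\partial_u\partial_iW_i+\tfrac14\Omega\cdot\Omega. \tag{4}
$$

A dot between tensors denotes contraction of all indices. We look for solutions in the gauge $\partial_iW_i=0$, where $R_{ui}=-\frac12\triangle W_i$.

We call a tensor *aligned* if its components do not depend on $v$ and vanish whenever a lower index equals $v$. We call it *null* if, in addition, its purely transverse components vanish. The Riemann tensor is null.

By (2), $\nabla_v$ annihilates aligned tensors, while $\nabla_u$ and $\nabla_l$ preserve both classes. For an aligned tensor $P$,

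$$
(\nabla_lP)_{\dots}=\partial_lP_{\dots}+\tfrac12\Omega_{jl}\sum P_{\dots j\dots}, \tag{5}
$$

where in the sum each index $u$ is replaced in turn by $j$. Contractions of aligned tensors run over transverse values only, since $g^{\mu\nu}$ pairs $u$ with $v$. In particular $\Box P=\nabla_l\nabla_lP$. These rules are a form of the boost-weight counting used in Refs. [11,15].

### B. Field of a charged beam

We take the current and the matter stress-energy tensor to be

$$
\boldsymbol j=\sigma(u,x)\,\partial_v,\qquad
\boldsymbol T^{\rm m}=\varepsilon(u,x)\,du^2+2s_i(u,x)\,du\,dx^i,\qquad \partial_is_i=0. \tag{6}
$$

The functions $\sigma$, $\varepsilon$ and $s_i$ describe charge, energy and spin. Both $\boldsymbol j$ and $\boldsymbol T^{\rm m}$ are conserved in any metric (1). For the potential $\boldsymbol A=\phi(u,x)\,du$ the field strength is null, with $F_{iu}=\partial_i\phi$, and the Lorentz force on the beam vanishes.

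In Heaviside units, with $\kappa=8\pi G$, the Einstein–Maxwell equations are [1]

$$
\triangle\phi=-\sigma,\qquad \triangle W_i=-2\kappa s_i,\qquad
\triangle H=-2\kappa\left[\varepsilon+\partial_i\phi\,\partial_i\phi\right]+\tfrac12\Omega\cdot\Omega. \tag{7}
$$

For a pencil, $\sigma=\lambda(u)\delta^{(n)}(x)$, the field energy density is proportional to $\rho^{2-2n}$. It is not integrable at the axis in any dimension $D\ge4$.

## III. Non-local Einstein–Maxwell equations

### A. Action

We consider the action

$$
S=\int d^DX\sqrt{-g}\left\{\frac{1}{2\kappa}\left[R+G_{\mu\nu}\frac{a(\Box)-1}{\Box}R^{\mu\nu}+L_c\right]-\frac14F_{\mu\nu}f(\Box)F^{\mu\nu}-j^\mu A_\mu\right\}+S_{\rm m}, \tag{8}
$$

$$
L_c=R_{\mu\nu\alpha\beta}\,c(\Box)R^{\mu\nu\alpha\beta}-4R_{\mu\nu}\,c(\Box)R^{\mu\nu}+R\,c(\Box)R. \tag{9}
$$

The density $\sqrt{-g}\,j^\mu$ is held fixed under variations, and $S_{\rm m}$ enters only through $T^{\rm m}_{\mu\nu}$. The electromagnetic term is the minimally coupled form of the theory of Ref. [6]. The term $L_c$ does not affect the graviton propagator, which is that of general relativity divided by $a$. Up to cubic terms, the square bracket is the general curvature-squared Lagrangian with this property [10].

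The reduction below holds for arbitrary power series $a$, $c$ and $f$ with $a(0)=f(0)=1$. To construct solutions we choose

$$
f(z)=\exp[(-\ell^2z)^N],\qquad a(z)=\exp[(-\ell_g^2z)^{N_g}], \tag{10}
$$

with $\ell,\ell_g>0$ and positive integers $N,N_g$. We allow any entire function $c(z)=\sum_r c^{(r)}z^r$ such that

$$
\sum_r r\,|c^{(r)}|\,z^{r-1}\le\Pi(z)\,a(-z),\qquad z\ge0. \tag{11}
$$

Here and below $\Pi$ stands for a polynomial, which may change from one formula to the next. Condition (11) admits all polynomials and all multiples of $(a(z)-1)/z$.

### B. Field equations

We vary the frame by $\delta\theta^\mu=\frac12h^\mu{}_\nu\theta^\nu$, where $h_{\mu\nu}=\delta g_{\mu\nu}$ is an arbitrary compactly supported variation with trace $h$. The connection changes by $\delta\omega_{\alpha\mu\nu}=\frac12(\nabla_\nu h_{\mu\alpha}-\nabla_\mu h_{\nu\alpha})$.

For a tensor $P$ with fixed frame components,

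$$
\delta(\nabla_\alpha P)=-\tfrac12h_\alpha{}^\beta\nabla_\beta P+\delta\omega_\alpha P ,
$$

where the antisymmetric matrix $\delta\omega_\alpha$ acts on each index of $P$. Varying the identity $\int\sqrt{-g}\,P\cdot\Box P'=-\int\sqrt{-g}\,\nabla_\alpha P\cdot\nabla^\alpha P'$ then gives

$$
\begin{aligned}
\int\sqrt{-g}\,P\cdot(\delta\Box)P'=\int\sqrt{-g}\,\big[&h^{\alpha\beta}\nabla_\alpha P\cdot\nabla_\beta P'-\tfrac12h\,\nabla^\alpha(P\cdot\nabla_\alpha P')\\
&-\delta\omega_\alpha P\cdot\nabla^\alpha P'-\nabla^\alpha P\cdot\delta\omega_\alpha P'\big].
\end{aligned} \tag{12}
$$

Let $P$ and $P'$ be null. The first two terms vanish, because a full contraction involves only transverse components. In the last two terms all indices but one on each tensor are transverse. The remaining two must then both equal $u$, and $\delta\omega_\alpha{}^{uu}=0$.

Thus the variation of $\Box$ drops out. For a null tensor $U$ and any power series $\chi$ one has, order by order,

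$$
\delta\int\sqrt{-g}\;U\cdot\chi(\Box)U=2\int\sqrt{-g}\;\delta U\cdot\chi(\Box)U, \tag{13}
$$

where $\delta U$ is the variation of the frame components.

Let us apply this to $U=F$, for which $\delta F_{\mu\nu}=-\frac12(h_\mu{}^\alpha F_{\alpha\nu}+h_\nu{}^\alpha F_{\mu\alpha})$. The stress-energy tensor is $F_{(\mu}{}^\alpha f(\Box)F_{\nu)\alpha}$. By (5), $\Box$ acts on $F_{iu}$ as $\triangle$. The only non-zero component is therefore

$$
T^{\rm em}_{uu}=\partial_i\phi\;\partial_i\phi_0,\qquad \phi_0=f(\triangle)\phi. \tag{14}
$$

In the gravitational action, the terms quadratic in $R$ do not contribute, since $R=0$. For the Ricci term we put $P_{\mu\nu}=\frac{a(\Box)-1}{\Box}R_{\mu\nu}$ and use

$$
\delta R_{\mu\nu}=\nabla^\alpha\nabla_{(\mu}h_{\nu)\alpha}-\tfrac12\Box h_{\mu\nu}-\tfrac12\nabla_\mu\nabla_\nu h-h^\alpha{}_{(\mu}R_{\nu)\alpha}.
$$

After integrating by parts and commuting two derivatives, we find that the following expression is added to $G_{\mu\nu}$:

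$$
\Box P_{\mu\nu}+2R_{\mu\alpha\nu\beta}P^{\alpha\beta}-2\nabla_{(\mu}\nabla^\alpha P_{\nu)\alpha}+g_{\mu\nu}\nabla^\alpha\nabla^\beta P_{\alpha\beta}. \tag{15}
$$

The second term vanishes because $P_{ij}=0$. The divergence of $P$ has the single component $\partial_iP_{ui}$, which vanishes because $\partial_iR_{ui}=0$. The gravitational equations are hence

$$
a(\Box)R_{\mu\nu}+E^c_{\mu\nu}=\kappa\left(T^{\rm m}_{\mu\nu}+T^{\rm em}_{\mu\nu}\right), \tag{16}
$$

where $E^c_{\mu\nu}$ comes from $L_c$. We evaluate the left-hand side in the Appendix, where we show that $E^c_{\mu\nu}$ has only a $uu$ component. Together with the Maxwell equation $\nabla_\mu[f(\Box)F^{\mu\nu}]=j^\nu$, the complete system is

$$
\begin{aligned}
f(\triangle)\triangle\phi&=-\sigma,\\
a(\triangle)\triangle W_i&=-2\kappa s_i,\\
a(\triangle)\triangle H&=-2\kappa\left[\varepsilon+\partial_i\phi\,\partial_i\phi_0\right]+2\mathcal S[W].
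\end{aligned} \tag{17}
$$

The first line shows that $\phi_0$ is the potential of the same charge in local Maxwell theory.

The term $\mathcal S$ is quadratic in $W$. To write it, we denote transverse Fourier transforms by a hat, put $q=k-p$, and define

$$
\chi_k=\chi(-k^2),\qquad \chi_{kp}=\frac{\chi_k-\chi_p}{p^2-k^2},\qquad
X=\hat W(q)\cdot\hat W(p),\qquad Y=[p\cdot\hat W(q)]\,[q\cdot\hat W(p)]. \tag{18}
$$

Then

$$
\hat{\mathcal S}(k)=\int\frac{d^np}{(2\pi)^n}\,(\mathcal K_a+\mathcal K_c), \tag{19}
$$

$$
\mathcal K_a=\tfrac12\left[p^2a_p-(k\cdot p)\,a_k\right]X+\tfrac12\left[a_k-2p^2a_{kp}\right]Y, \tag{20}
$$

$$
\mathcal K_c=\left[2(k\cdot p)\,c_p-(p\cdot q+2p^2)\,c_k\right]\left[(p\cdot q)X-Y\right]-p^2q^2\left[c_kX+2c_{kp}Y\right]. \tag{21}
$$

For $a=f=1$ and $c=0$ one recovers (7).

### C. Green functions

The static Green function of the form factor $f$ is

$$
\mathcal G^f_n(x)=\int\frac{d^nk}{(2\pi)^n}\frac{e^{ik\cdot x}}{k^2f_k}, \tag{22}
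$$

and $\mathcal G^a_n$ is defined in the same way. These functions obey $\partial_i\mathcal G_n=-2\pi x_i\mathcal G_{n+2}$ [6].

We write $\mathcal G^f_n*$ for division by $k^2f_k$ in Fourier space. For $n=2$ we replace $e^{ik\cdot x}$ by $e^{ik\cdot x}-1$ in (22) and in the integrals for $\phi$ and $H$. This fixes an additive function of $u$, which is pure gauge.

The field equations are infinite series in $\Box$. We say that they are satisfied if the transverse Fourier transforms of these series converge to the required values in $L^1$ on every bounded set of momenta.

## IV. Ultrarelativistic gravitating objects

### A. General solution

Let $\sigma$, $\varepsilon$ and $s_i$ be distributions in $x$, supported in a fixed ball and depending smoothly on $u$. Transverse $\delta$-functions and their derivatives are allowed. The system (17) is triangular, and it is solved by

$$
\boxed{\;\phi=\mathcal G^f_n*\sigma,\qquad W_i=2\kappa\,\mathcal G^a_n*s_i,\qquad
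H=2\,\mathcal G^a_n*\big(\kappa\varepsilon+\kappa\,\partial_i\phi\,\partial_i\phi_0-\mathcal S[W]\big).\;} \tag{23}
$$

Since the kernels (20) and (21) grow exponentially, we have to check that these expressions exist.

The Fourier transforms of the sources are smooth and polynomially bounded. The condition $p\cdot\hat s(p)=0$ implies $\hat s(0)=0$. Hence

$$
|\hat W(p)|\le\frac{\Pi}{|p|\,a_p},\qquad
|\widehat{\partial_i\phi}(q)|\le\frac{\Pi}{|q|\,f_q},\qquad
|\widehat{\partial_i\phi_0}(p)|\le\frac{\Pi}{|p|},
$$

where $\Pi$ is a polynomial in the moduli of the momenta. By (10), (11) and the mean value theorem, each of $|a_{kp}|$, $|c_{kp}|$, $|c_k|$ and $|c_p|$ is at most $\Pi\,(a_k+a_p)$. It follows that

$$
|k^2\hat H(k)|\le\frac{\Pi}{a_k}+\int\frac{d^np\;\Pi}{|p|\,|q|}\left[\frac1{a_kf_q}+\frac1{a_ka_q}+\frac1{a_pa_q}\right]. \tag{24}
$$

The integral converges for $k\ne0$. As $k\to0$ it stays bounded for $n\ge3$, and it grows at most logarithmically for $n=2$. At large $|k|$ the right-hand side decreases faster than any power. For the last term this follows from $\max(|p|,|q|)\ge|k|/2$, and for the others from the factor $1/a_k$.

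Consequently $\hat W$, $|k|\hat\phi$ and $|k|\hat H$ remain integrable after multiplication by any polynomial. The same estimates apply to their $u$-derivatives, uniformly on finite intervals of $u$. So $\phi$, $W_i$ and $H$ are smooth. Moreover $W_i$, $\partial_i\phi$, $\partial_iH$ and all their derivatives are bounded on such intervals.

The bounds on the form factors remain true when every power series is replaced by the sum of the absolute values of its terms. By dominated convergence, the field equations therefore hold in the sense of Sec. III C, including on the support of the sources.

Finally, along a geodesic $\dot u$ is constant and

$$
\ddot x^i=\left(\tfrac12\partial_iH-\partial_uW_i\right)\dot u^2+\Omega_{ij}\,\dot x^j\dot u. \tag{25}
$$

The first term is bounded on finite intervals of the affine parameter, and the second does not change $|\dot x|$. Thus $x$ and $\dot x$ stay finite, and $v$ is then found by quadratures.

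We have obtained the following result. *For every $D\ge4$ and all sources of the above class, of any strength, Eq. (23) is an exact solution of the theory (8). The metric and the electromagnetic field are smooth on $\mathbb R^D$, and the spacetime is geodesically complete.*

### B. Boosting pencils with arbitrarily oriented magnetization

Let us identify the currents that arise from boosted pencils. In flat spacetime, a pencil at rest along the $\bar\xi$-axis has the conserved current

$$
j^{\bar t}=\bar\lambda\,\delta^{(n)},\qquad
j^{\bar\xi}=\bar M_l\,\partial_l\delta^{(n)},\qquad
j^i=\bar M_{il}\,\partial_l\delta^{(n)}-\frac{d\bar M_i}{d\bar\xi}\,\delta^{(n)}. \tag{26}
$$

The antisymmetric matrix $\bar M_{il}(\bar\xi)$ is the longitudinal magnetization studied in Ref. [6]. The vector $\bar M_l(\bar\xi)$, which was set to zero there, describes transverse magnetization.

We boost with speed $\beta$ and Lorentz factor $\gamma$, keeping the total charge and the rest-frame magnetic moment fixed. That is, we put

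$$
\bar\lambda(\bar\xi)=\frac{1}{\sqrt2\gamma}\,\lambda\!\left(-\frac{\bar\xi}{\sqrt2\gamma}\right),
$$

and likewise for $\bar M_l$ and $\bar M_{il}$. Since $\bar\xi=\gamma[(1-\beta)v-(1+\beta)u]/\sqrt2$, the argument of these profiles tends to $u$. The components $j^u$ and $j^i$ tend to zero, while $j^v=\gamma(1+\beta)(j^{\bar t}+j^{\bar\xi})/\sqrt2$ tends to

$$
\sigma=\lambda(u)\,\delta^{(n)}(x)+M_l(u)\,\partial_l\delta^{(n)}(x). \tag{27}
$$

A magnetic moment of generic orientation thus leads to a current of the form (6). The longitudinal part survives only if it is enhanced by an extra factor of $\gamma$, as in Ref. [6].

We give the pencil an energy and a spin by setting $\varepsilon=\mathcal E(u)\delta^{(n)}$ and $s_i=-\frac12J_{il}(u)\partial_l\delta^{(n)}$, with $J_{il}$ antisymmetric. Then

$$
\phi=\lambda\,\mathcal G^f_n-2\pi M_lx_l\,\mathcal G^f_{n+2},\qquad
W_i=2\pi\kappa\,J_{il}x_l\,\mathcal G^a_{n+2}, \tag{28}
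$$

and $H$ is given by (23). For $M_l=0$, $\phi$ is the potential of the charged pencil of Ref. [6]. That potential therefore receives no gravitational corrections.

### C. Properties of solutions

For $D>4$ the monopole strength of $H$ is $\mathcal E_{\rm tot}=\lim_{k\to0}k^2\hat H/2\kappa$. At $k=0$ one has $Y=0$, $\mathcal K_c=0$ and $\mathcal K_a=\frac12p^2a_pX$. Hence $\mathcal E_{\rm tot}=\int d^nx\,(\varepsilon+\sigma\phi-s_iW_i)$. For the pencil this gives

$$
\mathcal E_{\rm tot}=\mathcal E+\lambda^2\mathcal G^f_n(0)+2\pi M_lM_l\,\mathcal G^f_{n+2}(0)-\pi\kappa J_{il}J_{il}\,\mathcal G^a_{n+2}(0). \tag{29}
$$

All three self-energies are finite, and none depends on $c$.

As an explicit example, let $D=4$, $N=N_g=1$ and $M_l=J_{il}=0$. In terms of the heat kernel $K_\zeta=e^{-\rho^2/4\zeta}/4\pi\zeta$, Eq. (14) reads

$$
T^{\rm em}_{uu}=\frac{\lambda^2}{4\pi^2}\,\frac{1-e^{-\rho^2/4\ell^2}}{\rho^2}
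=\frac{\lambda^2}{4\pi}\int_{\ell^2}^\infty\frac{d\zeta}{\zeta}\,K_\zeta. \tag{30}
$$

The operator $a(\triangle)^{-1}$ shifts $\zeta$ by $\ell_g^2$. We also have $\triangle\,{\rm Ein}(\rho^2/4\zeta)=4\pi K_\zeta$, where ${\rm Ein}(z)=\int_0^z(1-e^{-w})\,dw/w$. Therefore

$$
H=-\frac{\kappa\mathcal E}{2\pi}\,{\rm Ein}\!\left(\frac{\rho^2}{4\ell_g^2}\right)
-\frac{\kappa\lambda^2}{8\pi^2}\int_{\ell^2}^\infty\frac{d\zeta}{\zeta}\,{\rm Ein}\!\left(\frac{\rho^2}{4(\zeta+\ell_g^2)}\right). \tag{31}
$$

The curvature on the axis is

$$
R_{uiuj}\big|_{\rho=0}=\frac{\kappa\,\delta_{ij}}{8\pi\ell_g^2}\left[\mathcal E+\frac{\lambda^2}{4\pi}\ln\left(1+\frac{\ell_g^2}{\ell^2}\right)\right]. \tag{32}
$$

It diverges as $\ell\to0$ at fixed $\ell_g$. Non-local gravity alone does not regularize a charged pencil. By contrast, the charge term has a finite limit as $\ell_g\to0$. In four dimensions non-local electrodynamics thus regularizes this term even in Einstein gravity.

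### D. Longitudinal magnetization

The longitudinally magnetized pencil of Ref. [6] has $F_{ij}\neq0$. Its field is aligned but not null. Let us ask whether such a field can be the source of a metric (1).

The transverse Maxwell equation in this metric is $f(\triangle)\partial_jF_{ji}=j_i$. For a conserved current of compact support, its decaying solution obeys $|\hat F_{ij}(p)|\le\Pi/f_p$.

To find $T^{\rm em}_{uv}$ we choose $h^{\mu\nu}=\psi\,(e_u^\mu e_v^\nu+e_v^\mu e_u^\nu)$, so that $h=-2\psi$. The vector $e_v$ is covariantly constant, and its contraction with an aligned tensor vanishes. Only the terms proportional to $h$, in the volume element and in (12), therefore contribute. With $f(z)=\sum_r f^{(r)}z^r$ we find

$$
T^{\rm em}_{uv}=\frac14F_{ij}f(\triangle)F_{ij}-\frac14\sum_{r\ge1}f^{(r)}\sum_{r'=0}^{r-1}\partial_l\left(\triangle^{r'}F_{ij}\;\partial_l\triangle^{r-1-r'}F_{ij}\right). \tag{33}
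$$

In Fourier space the integrand of this series is dominated by $\Pi\,(1/f_p+1/f_q)$. The transform of the sum is thus continuous in $k$. At $k=0$ the divergence drops out, and

$$
\hat T^{\rm em}_{uv}(0)=\frac14\int\frac{d^np}{(2\pi)^n}\,f_p\sum_{i,j}|\hat F_{ij}(p)|^2. \tag{34}
$$

The $uv$ component of the left-hand side of (16) vanishes identically, so the matter would have to cancel (34). Suppose that the matter has compact transverse support and $T^{\rm m}_{uv}\ge0$. This holds for (6), and for any matter obeying the dominant energy condition. Then cancellation is impossible unless $F_{ij}=0$.

*For such matter, an aligned field of a bounded current can be the source of a gyraton metric only if $F_{ij}=0$.* This is the case solved in Sec. IV A.

## V. Stationary charged and magnetized objects

### A. Kaluza–Klein coupling

For objects slower than light, magnetization of any orientation can be treated exactly with a different coupling to gravity. We use the reduction of a plane-fronted wave along its direction of propagation. This device is due to Gibbons [16]. It was applied to exact string backgrounds in Ref. [17], and to a smeared non-spinning wave in Ref. [14].

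Consider the gravitational part of (8) in $D+1$ dimensions, with $a=f$ and any $c$ obeying (11). We evaluate it on metrics that do not depend on a periodic coordinate $y$,

$$
ds^2_{D+1}=V^{-\frac1{D-2}}\,g_{\mu\nu}dX^\mu dX^\nu+V\,(dy-eA_\mu dX^\mu)^2,\qquad e=\sqrt{2\kappa}. \tag{35}
$$

The period of $y$ is absorbed in $\kappa$, and in this section we use coordinate components. The result is a covariant, gauge-invariant theory of a metric, a vector field and a dilaton $V$.

At second order around flat space, $L_c$ is a total derivative, and the Lagrangian is $-\frac1{4\kappa}h\cdot f(\Box)G^{(1)}$. Here $G^{(1)}$ is the linearized Einstein tensor of the perturbation $h$. For $h_{y\mu}=-eA_\mu$ one has $G^{(1)}_{y\mu}=\frac e2\partial^\nu F_{\nu\mu}$. The Lagrangian of the vector field is therefore $-\frac14F_{\mu\nu}f(\Box)F^{\mu\nu}$, and its current is $j_\mu=eT^{\rm m}_{y\mu}$. This is again the electrodynamics of Ref. [6].

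### B. Exact solutions

Let $d=D-1$. Consider a static charge density $\varrho$ and a stationary current $j_i$ with $\partial_ij_i=0$. Both are distributions of compact support in $\mathbb R^d$. Their flat-space field is

$$
\mathring A_t=\mathcal G^f_d*\varrho,\qquad \mathring A_i=-\mathcal G^f_d*j_i. \tag{36}
$$

We apply (23) in $D+1$ dimensions, where $n=d$. We put $u=(t-y)/\sqrt2$ and $v=(t+y)/\sqrt2$, and choose

$$
\sigma=0,\qquad \varepsilon=\frac{2\varrho}{e},\qquad s_i=-\frac{\sqrt2\,j_i}{e}. \tag{37}
$$

This gives

$$
W_i=\sqrt2\,e\mathring A_i,\qquad H=2e\mathring A_t+2e^2\Psi,\qquad \Psi=-2\,\mathcal G^f_d*\mathcal S[\mathring A_i].
$$

The function $\Psi$ is quadratic in the current and does not depend on $\kappa$.

The metric does not depend on $y$, so it solves the reduced theory. Completing the square in $dy$ and comparing with (35), we obtain

$$
\boxed{\;
\begin{aligned}
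ds^2&=V^{\frac1{D-2}}\left[-V^{-1}\big(dt-e\mathring A_i\,dx^i\big)^2+dx^idx^i\right],\\
\boldsymbol A&=V^{-1}\left[(\mathring A_t+e\Psi)\,dt+\mathring A_i\,dx^i\right],\\
V&=1+e\mathring A_t+e^2\Psi .
\end{aligned}\;} \tag{38}
$$

### C. Properties of solutions

Since $d\ge3$, the estimates of Sec. IV A show that the Fourier transforms of $\mathring A_\mu$ and $\Psi$ are integrable after multiplication by any polynomial. These functions are therefore smooth and bounded, and they vanish at infinity together with all their derivatives. For any given source and sufficiently small $\kappa$ we then have

$$
\inf_x\left(V-e^2\mathring A_i\mathring A_i\right)>0. \tag{39}
$$

If $j_i=0$, $\varrho\ge0$ and $N=1$, this holds for every $\kappa$, because $\mathcal G^f_d$ is then positive.

Under condition (39), the solution (38) is smooth everywhere and approaches Minkowski spacetime at infinity. The Killing vector $\partial_t$ is everywhere timelike, so it has no Killing horizon and there is no ergoregion. Also $g^{tt}<0$, so there are no closed causal curves. The conserved energy and the norm of the tangent vector bound $\dot x^i$ and $\dot t$ along any geodesic. Hence the spacetime is geodesically complete.

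For a point particle with charge parameter $Q$ and magnetic moment $M_{il}$,

$$
\mathring A_t=Q\,\mathcal G^f_d,\qquad \mathring A_i=2\pi M_{il}x_l\,\mathcal G^f_{d+2}. \tag{40}
$$

For $D=4$, $N=1$ and $M_{il}=0$ one finds $V=1+eQ\,{\rm erf}(r/2\ell)/4\pi r$, which is the solution of Ref. [14]. For $M_{il}\ne0$ the object rotates and carries a magnetic field, whose non-linear effect is contained in $\Psi$. Equation (38) equally describes any number of such particles, or pencils with arbitrary profiles.

A Lorentz transformation of $(t,x^i)$ gives the exact field at any speed $\beta<1$. As $\kappa\to0$, the solution reduces to the flat-space field $\mathring A_\mu$. The ultrarelativistic fields of Ref. [6], including the longitudinally magnetized ones, are recovered by taking this limit first and the Penrose limit afterwards.

## VI. Conclusions

We have shown that the regularity of ultrarelativistic charged objects in ghost-free electrodynamics survives their full gravitational back-reaction. Two facts make an exact solution possible. The variation of the form factors drops out for null fields, and $\Box$ acts on the curvature of a gyraton as a triangular operator. The electromagnetic energy density turns out to be the product of the non-local field with the local field of the same charge.

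The sources were prescribed, subject to their conservation laws. The profiles in $u$ were taken to be smooth. The impulsive choice $\lambda\propto\delta(u)$ is excluded, because the metric depends on $\lambda^2$. Non-minimal couplings or terms cubic in the curvature could add further quadratic sources to the equation for $H$.

The stationary solutions belong to a theory with a dilaton. By (37), their mass and momentum densities are fixed by their charge and current. We have not constructed the gravitational field of a longitudinally magnetized object moving exactly at the speed of light. Section IV D shows that, for matter with $T^{\rm m}_{uv}\ge0$, it must be sought outside the class (1).

## Appendix: Details of calculations

In an expression quadratic in $W$ we assign the momentum $q$ to the first factor and $p$ to the second. The symbol $\doteq$ gives the integrand of its Fourier transform, as in (19). We use

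$$
\hat\Omega_{ij}(p)=i\left[p_i\hat W_j(p)-p_j\hat W_i(p)\right],\qquad p\cdot\hat W(p)=0 .
$$

These give

$$
\Omega\cdot\Omega\doteq Z\equiv-2\left[(p\cdot q)X-Y\right],\qquad R_{ui}R_{ui}\doteq\tfrac14p^2q^2X. \tag{A1}
$$

**Functions of $\Box$.** Let $P$ be a null tensor with the symmetries of the Riemann tensor. Applying (5) twice, we find

$$
\begin{aligned}
(\Box P)_{uijl}&=\triangle P_{uijl},\\
(\Box P)_{uiuj}&=\triangle P_{uiuj}+\left[\Omega_{ml}\partial_l+\tfrac12(\partial_l\Omega_{ml})\right](P_{uimj}+P_{ujmi}).
\end{aligned} \tag{A2}
$$

Thus $\Box$ is triangular, with $\triangle$ on the diagonal and an off-diagonal entry that we call $B$. The off-diagonal entry of $\Box^r$ is $\sum_{r'=0}^{r-1}\triangle^{r'}B\,\triangle^{r-1-r'}$. In Fourier space this sum is a divided difference. The transform of $[\chi(\Box)R]_{uiuj}$ is therefore

$$
\chi_k\hat R_{uiuj}(k)+\int\frac{d^np}{(2\pi)^n}\,\chi_{kp}\,\mathcal B_{ij}, \tag{A3}
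$$

where

$$
\mathcal B_{ij}=-\tfrac14(k+p)_l\,\hat\Omega_{ml}(q)\left[p_i\hat\Omega_{mj}(p)+p_j\hat\Omega_{mi}(p)\right].
$$

To contract this kernel we use

$$
\begin{aligned}
(k+p)_l\hat\Omega_{ml}(q)&=i\left[2q_m\,p\cdot\hat W(q)-(k^2-p^2)\hat W_m(q)\right],\\
k_j\hat\Omega_{mj}(p)&=i\left[p_m\,q\cdot\hat W(p)-(k\cdot p)\hat W_m(p)\right],\\
p_j\hat\Omega_{mj}(p)&=-ip^2\hat W_m(p).
\end{aligned}
$$

The results are

$$
\begin{aligned}
\mathcal B_{ii}&=\tfrac12p^2\left[(k^2-p^2)X-2Y\right],\\
k_ik_j\mathcal B_{ij}&=\tfrac12(k\cdot p)\left[(k^2-p^2)(k\cdot p)X-(k^2+p^2)Y\right].
\end{aligned} \tag{A4}
$$

**The Ricci term.** By (4) and the trace of (A3), $[a(\Box)R]_{uu}$ equals $-\frac12a(\triangle)\triangle H$ plus a quadratic term with integrand $\frac14a_kZ+a_{kp}\mathcal B_{ii}$. Since $(k^2-p^2)\chi_{kp}=\chi_p-\chi_k$, this integrand is (20).

**The term $L_c$.** The frame components of the Riemann tensor vary as

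$$
\delta R_{\mu\nu\alpha\beta}=\nabla_\alpha\delta\omega_{\beta\mu\nu}-\nabla_\beta\delta\omega_{\alpha\mu\nu}-\tfrac12h_\alpha{}^\gamma R_{\mu\nu\gamma\beta}-\tfrac12h_\beta{}^\gamma R_{\mu\nu\alpha\gamma}.
$$

We now put $P_{\mu\nu\alpha\beta}=c(\Box)R_{\mu\nu\alpha\beta}$. Using (13), and treating the Ricci part of $L_c$ as in (15), we get

$$
E^c_{\mu\nu}=2P_{(\mu}{}^{\alpha\beta\gamma}R_{\nu)\alpha\beta\gamma}+4\nabla^\alpha\nabla^\beta P_{(\mu|\alpha|\nu)\beta}-4\Box c(\Box)R_{\mu\nu}. \tag{A5}
$$

This tensor is null. Here $P_{uijl}=\frac12\partial_i\Xi_{jl}$, with $\Xi=c(\triangle)\Omega$. In the $ui$ component the first term vanishes, and the second equals $4\triangle c(\triangle)R_{ui}$, which cancels the third. Only $E^c_{uu}$ remains.

Its first term is $\frac12\partial_l\Omega\cdot\partial_l\Xi$. For the second term, note that $\Xi$ is closed, so that $\Omega_{jl}\partial_l\Xi_{ji}=\frac12\Omega\cdot\partial_i\Xi$. Rule (5) then gives

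$$
\begin{aligned}
(\nabla_lP)_{uiul}&=\partial_lP_{uiul}+\tfrac38\,\Omega\cdot\partial_i\Xi,\\
(\nabla_i\nabla_lP)_{uiul}&=\partial_i\left[(\nabla_lP)_{uiul}\right]+\tfrac38\,\Omega\cdot\triangle\Xi .
\end{aligned}
$$

Hence

$$
E^c_{uu}=2\,\partial_l\Omega\cdot\partial_l\Xi+3\,\Omega\cdot\triangle\Xi+4\,\partial_i\partial_jP_{uiuj}-4\,[\Box c(\Box)R]_{uu}. \tag{A6}
$$

We insert (A3) into the last two terms. Their diagonal parts combine into $c(\triangle)$ acting on

$$
4\left(\partial_i\partial_jR_{uiuj}-\triangle R_{uu}\right)=-\Omega\cdot\triangle\Omega-\tfrac32\,\partial_l\Omega\cdot\partial_l\Omega+4R_{ui}R_{ui}.
$$

The function $H$ has cancelled, and we have used the fact that $\Omega$ is closed. The divided difference of $z\,c(z)$ is $c_p-k^2c_{kp}$. Altogether,

$$
\begin{aligned}
E^c_{uu}\doteq{}&-(2\,p\cdot q+3p^2)\,c_pZ+c_k\left[\left(p^2+\tfrac32\,p\cdot q\right)Z+p^2q^2X\right]\\
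&-4c_{kp}\,k_ik_j\mathcal B_{ij}-4\,(c_p-k^2c_{kp})\,\mathcal B_{ii}.
\end{aligned} \tag{A7}
$$

We substitute (A1) and (A4), and use $(k^2-p^2)c_{kp}=c_p-c_k$ together with

$$
2(k\cdot p)(k^2+p^2)-4k^2p^2=2(p\cdot q)(k^2-p^2)-2p^2q^2 .
$$

This turns (A7) into (21).

As a check, for $c=1$ Eq. (21) gives $E^c_{uu}=\frac12\partial_l\Omega\cdot\partial_l\Omega-4R_{ui}R_{ui}$. This is the $uu$ component of the Gauss–Bonnet field-equation tensor, and it vanishes identically for $D=4$, as it must.
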